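\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}

\begin{document}

\begin{center}
{\Large\bf Exact Response Functions of\\[2mm] Aging Logarithmic Galilean Field Theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain the real-space response functions of scalar operators dual to Schr\"odinger and aging backgrounds for every dynamical exponent $1<z<2$, every spatial dimension $d$, every value of the mass parameter $\M$, and Jordan cells of any rank. The answer is the light-cone AdS result times an entire scaling function, whose Taylor coefficients are given to all orders by explicit parametric integrals. We derive its late time behavior together with the prefactor. Depending on a sign, the response either decays as a stretched exponential while its logarithms saturate, or grows exponentially while its logarithms turn into powers of time. For $z>2$ we find an essential singularity at early time and a power law at late time. The large $\M$ power law proposed earlier for $z=3/2$, and the match to the Kardar-Parisi-Zhang growth exponent based on it, do not hold for the exact solution.
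\end{abstract}

\tableofcontents

\section{Introduction}

Systems relaxing far from equilibrium are commonly classified by the scaling of their two-time response functions. A central example is the Kardar-Parisi-Zhang (KPZ) class \cite{KPZ}. In one spatial dimension it has Galilean invariance and dynamical exponent $z=3/2$, and its autoresponse is well fitted by a scaling form with log and log$^2$ terms \cite{HNP}. Gauge/gravity duality offers two families of geometries with Galilean invariance for general $z$: AdS in light-cone coordinates (ALCF) \cite{ALCF} and the Schr\"odinger backgrounds \cite{Schr}. Both have aging versions \cite{Aging}.

Hyun, Jeong and Kim \cite{HJK} computed response functions in these geometries, with log and log$^2$ extensions. Their result for general $z$ concerns ALCF, whose metric does not contain $z$. For the Schr\"odinger backgrounds, which do depend on $z$, they treated $z=2$ and the two limits $\M\to0$ and $\M\to\infty$ of $z=3/2$.

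Some more is known in momentum space. The $z=3/2$ correlator is a ratio of Gamma functions \cite{Kim,KKL}. For other $z$, symmetry leaves a whole scaling function undetermined \cite{CT}. Keeler, Knodel and Liu mapped the range $1<z<2$ to the Lifshitz problem and showed by WKB that the spectral weight is exponentially small near threshold \cite{KKL}. A semiclassical estimate of the prefactor is in \cite{KKLS}.

The radial operator also has a history outside holography. Yafaev \cite{Yafaev} found the threshold behavior and the stretched exponential time decay for slowly decreasing repulsive potentials, and the stretching exponent below is his. Two-sided heat kernel bounds are known for slowly decreasing potentials of either sign \cite{CW} and for strongly singular ones \cite{CKS}. After a change of variable the radial equation is that of the ODE/IM correspondence \cite{ODEIM}, from which we borrow the use of rotated solutions and their Wronskians. To our knowledge, the boundary response function at finite time has not been obtained for general $z$.

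In this paper we extend \cite{HJK} in three directions: (1) we solve the Schr\"odinger and aging backgrounds for all $1<z<2$ and all $\M$, (2) we determine the early and late time behavior, with exact constants, for all $z>1$ other than the conformal case $z=2$, and (3) we include logarithms of every order. The main formula is (\ref{Main}). In \S\ref{sec:Gal} we compute the time translation invariant response functions. Aging and logarithms are added in \S\ref{sec:Aging}. We return to the KPZ class in \S\ref{sec:KPZ} and conclude in \S\ref{sec:Concl}.

\section{Galilean field theories for general $z$}\label{sec:Gal}

We set up the problem in \S\ref{sec:Setup} and solve it for $1<z<2$ in \S\ref{sec:Exact}. The spectral density is analyzed in \S\ref{sec:Spec} and the late time behavior in \S\ref{sec:Late}. The cases $z=3/2$ and $z>2$ follow in \S\ref{sec:32} and \S\ref{sec:Large}. Throughout, $\simeq$ means that the ratio of the two sides tends to one.

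\subsection{Schr\"odinger backgrounds}\label{sec:Setup}

We consider a probe scalar of mass $m$ in the metric
\begin{equation}\label{Metric}
ds^2=\frac{L^2}{u^2}\left(-\gamma\,u^{2-2z}dt^2-2\,dt\,d\xi+d\vec x^2+du^2\right).
\end{equation}
For $\phi=e^{\M\xi}u^{(d+1)/2}\psi$, the field equation is $2\M\partial_t\psi=\vec\nabla^2\psi-H\psi$, with
\begin{equation}\label{H}
H=H_0+g\,u^{2\kappa-2},\qquad H_0=-\partial_u^2+\frac{\nu^2-1/4}{u^2},
\end{equation}
\begin{equation}
\kappa=2-z,\qquad g=-\gamma\M^2,\qquad \nu^2=(1+d/2)^2+m^2L^2 .
\end{equation}
We measure time by $\tau=(t_2-t_1)/2\M$. The sign of $\M$ is chosen so that $\M>0$ gives forward diffusion, as in the final formulas of \cite{HJK}. Their choice $\gamma=1$ has $g<0$, and ALCF is $g=0$. Unitary evolution with a real particle number $M$ corresponds to $\M=-iM$, so that $\tau$ is imaginary and $g=\gamma M^2$.

We take $\nu>0$ unless stated otherwise, and $1<z<2$ until \S\ref{sec:Large}. The operator $H$ is defined by closing its quadratic form on $C_c^\infty(0,\infty)$. Hardy's inequality gives $H_0\ge\nu^2/u^2$, and $u^{2\kappa-2}\le\epsilon u^{-2}+C_\epsilon$ for every $\epsilon>0$. The potential therefore has relative form bound zero, and $H$ is bounded below for either sign of $g$.

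A mode $\psi=e^{i\vec k\cdot\vec x+(p-\vec k^2)t/2\M}\sqrt u\,\chi(u)$ obeys
\begin{equation}\label{Radial}
\chi''=(\nu^2+Q)\chi,\qquad Q=g\,u^{2\kappa}+p\,u^2 ,
\end{equation}
where a prime on a function denotes $u\,d/du$. We write $W[\chi_1,\chi_2]=\chi_1\chi_2'-\chi_2\chi_1'$. The solutions adapted to the boundary are $\chi_{\pm\nu}$, where
\begin{equation}\label{Frob}
\chi_\nu=u^\nu\sum_{j,l\ge0}b_{jl}\,(gu^{2\kappa})^j(pu^2)^l,\qquad
b_{jl}=\frac{b_{j-1,l}+b_{j,l-1}}{4(j\kappa+l)(j\kappa+l+\nu)},\qquad b_{00}=1,
\end{equation}
and coefficients with a negative index vanish. We call $\nu$ resonant if $\pm\nu=j\kappa+l$ for some integers $j,l\ge0$. This is a discrete set. Away from it both solutions exist and $W[\chi_{-\nu},\chi_\nu]=2\nu$. The recursion gives $|b_{jl}|\le C^{j+l}/((j+l)!)^2$. Thus $u^{-\nu}\chi_\nu$ is entire in $p$ and is $O(e^{C|p|^{1/2}})$, uniformly for bounded $u$.

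For $|\arg p|<\pi$, let $f=A\chi_{-\nu}+B\chi_\nu$ be the solution that decays in the bulk, and put
\begin{equation}
D_\nu(p)=W[f,\chi_\nu]=2\nu A,\qquad G(p)=\frac BA=-\frac{D_{-\nu}}{D_\nu}.
\end{equation}
The on-shell action at a cutoff $u_B$ is proportional to $f'/f$. Its leading term that is not a contact term is $2\nu u_B^{2\nu}G$. Up to a constant independent of $\nu$, the prescription of \cite{HJK} thus gives, for $t_2>t_1$ and $\vec x=\vec x_2-\vec x_1$,
\begin{equation}\label{Def}
R=4\nu^2u_B^{2\nu}\,\frac{e^{-\vec x^2/4\tau}}{(4\pi\tau)^{d/2}}\,\K(\tau),\qquad
\K(\tau)=\int_{\mathcal C}\frac{dp}{2\pi i}\,e^{p\tau}\,\frac{G(p)}{2\nu}.
\end{equation}
The contour $\mathcal C$ comes in along $\arg p=-3\pi/4$, follows a circle $|p|=p_0$ to the right of all singularities, and leaves along $\arg p=3\pi/4$. Polynomials in $p$ do not contribute. As in \cite{HJK}, we use the same formula for nonresonant $\nu<0$, which replaces $G$ by $1/G$.

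\subsection{Exact response functions for $1<z<2$}\label{sec:Exact}

Rescaling $u$ shows that $G=p^\nu\mathcal G(gp^{-\kappa})$, where $\mathcal G(\lambda)$ is $G$ at $p=1$ and $g=\lambda$. Let $\lambda$ and $\nu$ range over bounded complex sets. On $u\ge u_1$ with $u_1$ large, $H+1$ is a small bounded perturbation of $-\partial_u^2+1$. The decaying solution with $f(u_1)=1$ is then holomorphic in $\lambda$ and $\nu$, so $\mathcal G$ is meromorphic in $\lambda$. It is regular at $\lambda=0$, where $f\propto K_\nu(u)$ and $\mathcal G(0)=4^{-\nu}\Gamma(-\nu)/\Gamma(\nu)$.

We can therefore expand $G$ in powers of $gp^{-\kappa}$ on $\mathcal C$. The contour integral of $p^{\nu-n\kappa}$ is $\tau^{n\kappa-\nu-1}/\Gamma(n\kappa-\nu)$, and so
\begin{equation}\label{Scaling}
\K(\tau)=\frac{\tau^{-1-\nu}}{2^{1+2\nu}\Gamma(1+\nu)}\,\Phi(g\tau^{\kappa}),\qquad
\Phi(X)=\sum_{n\ge0}c_n(-X)^n,\qquad c_0=1.
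\end{equation}
Because of the Gamma functions in the denominators, $\Phi$ is entire. This holds for nonresonant $\nu$ of either sign.

To find the $c_n$, we relate $\K$ to the bulk heat kernel. For $\nu>0$ and $u\le\tilde u$, the resolvent kernel is
\begin{equation}\label{Res}
(H+p)^{-1}(u,\tilde u)=\sqrt{u\tilde u}\,\frac{\chi_\nu(u)f(\tilde u)}{D_\nu}
=\frac{\sqrt{u\tilde u}}{2\nu}\,\chi_\nu(u)\left[\chi_{-\nu}(\tilde u)+G\,\chi_\nu(\tilde u)\right].
\end{equation}
Its integral against $e^{p\tau}/2\pi i$ over $\mathcal C$ is the kernel of $e^{-\tau H}$. The first term is entire and $O(e^{C|p|^{1/2}})$, so it drops out when we close the contour to the left. The same bound gives dominated convergence in the second term, and
\begin{equation}\label{Extrap}
\K(\tau)=\lim_{u,\tilde u\to0}\,(u\tilde u)^{-1/2-\nu}\,e^{-\tau H}(u,\tilde u).
\end{equation}

We now expand $e^{-\tau H}$ in its Dyson series in $g$. The coefficient of $(-g)^n$ is a nonnegative kernel. The Laplace transform of the series is the Neumann series of the resolvent, which converges at large $p$ by the form bound of \S\ref{sec:Setup}, and this justifies the expansion. We set $\tau=1$ and write each insertion as a superposition of Gaussians,
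\begin{equation}
u^{2-2z}=\frac{4^{1-z}}{\Gamma(z-1)}\int_0^\infty dw\,w^{z-2}\,e^{-wu^2/4}.
\end{equation}

All the bulk integrals can now be done. To a matrix $T\in SL(2,\mathbb R)$ with nonnegative entries and $T_{12}>0$ we associate the kernel
\begin{equation}
k_T(u,\tilde u)=\frac{\sqrt{u\tilde u}}{2T_{12}}
\exp\left(-\frac{T_{22}u^2+T_{11}\tilde u^2}{4T_{12}}\right)I_\nu\!\left(\frac{u\tilde u}{2T_{12}}\right).
\end{equation}
Weber's integral \cite[\S10.43]{NIST},
\begin{equation}
\int_0^\infty dv\,v\,e^{-Pv^2}I_\nu(\beta_1v)I_\nu(\beta_2v)=\frac1{2P}\,e^{(\beta_1^2+\beta_2^2)/4P}\,I_\nu\!\left(\frac{\beta_1\beta_2}{2P}\right),
\end{equation}
shows that composing these kernels multiplies the matrices. The free evolution $e^{-sH_0}$ is $k_T$ with $T=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. An insertion of $e^{-wu^2/4}$ multiplies $T$ on the left by $\left(\begin{smallmatrix}1&0\\w&1\end{smallmatrix}\right)$. With insertions at times $0<s_1<\dots<s_n<1$, the entry $T_{12}$ of the full product is
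\begin{equation}\label{U}
\U_n=1+\sum_{l=1}^n\ \sum_{i_1<\dots<i_l}w_{i_1}\cdots w_{i_l}\;s_{i_1}(s_{i_2}-s_{i_1})\cdots(s_{i_l}-s_{i_{l-1}})(1-s_{i_l}).
\end{equation}
Since $\U_n\ge1$, we have $(u\tilde u)^{-1/2-\nu}k_T\le C_\nu\,\U_n^{-1-\nu}$ for $u,\tilde u\le1$. The boundary limit of the left side is $\U_n^{-1-\nu}/(2^{1+2\nu}\Gamma(1+\nu))$. Taking the limit (\ref{Extrap}) term by term gives
\begin{equation}\label{cn}
\boxed{\;c_n=\int\frac{d\Omega_n}{\U_n^{\,1+\nu}},\qquad
\int d\Omega_n\equiv\left[\frac{4^{1-z}}{\Gamma(z-1)}\right]^n\int_{0<s_1<\dots<s_n<1}\!\!\!d^ns\int_0^\infty\prod_{i=1}^n w_i^{z-2}dw_i .\;}
\end{equation}

To justify the exchange of limits we need $\sum c_n|g|^n<\infty$ for these integrals. Put $s_0=0$ and
\begin{equation}
v_i=\frac{(s_i-s_{i-1})(1-s_i)}{1-s_{i-1}}.
\end{equation}
The coefficient of $w_{i_1}\cdots w_{i_l}$ in (\ref{U}) is the telescoping product of the same expressions, formed from $s_{i_1},\dots,s_{i_l}$ alone. As $(s-b)/(1-b)$ decreases with $b$, this coefficient is at least $v_{i_1}\cdots v_{i_l}$. Hence $\U_n\ge\prod_i(1+w_iv_i)$. With this bound the $w_i$ integrals are Beta functions. The product $\prod_iv_i$ equals the product of the $n+1$ time intervals, so the $s$ integral is a Dirichlet integral. We find
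\begin{equation}\label{Bound}
0<c_n\le\frac{\Gamma(\kappa)}{\Gamma(n\kappa+\kappa)}\left[\frac{4^{\kappa-1}\Gamma(\kappa)\Gamma(\nu+\kappa)}{\Gamma(1+\nu)}\right]^n ,
\end{equation}
with equality for $n=0$ and $n=1$. This completes the derivation.

Equations (\ref{Def}), (\ref{Scaling}) and (\ref{cn}) are the main result of this section. They give the response at all times, for all $d$, $\M$ and $1<z<2$, and (\ref{Bound}) controls the error of any truncation. Since $|c_n(\nu)|\le c_n({\rm Re}\,\nu)$, the function $\Phi$ is holomorphic in ${\rm Re}\,\nu>-\kappa$. In particular the positive resonances are removable singularities of $\K$, and we define $\K$ there by continuity. The composition rule used above is familiar from Bessel bridges \cite{PY}. In that language $\Phi$ is the Laplace transform of $\int_0^1(\sqrt2\,r_s)^{2-2z}ds$, for a Bessel bridge $r_s$ of dimension $2+2\nu$.

\subsection{Spectral density for $g>0$}\label{sec:Spec}

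The late time behavior depends on the discontinuity of $G$ at small negative $p$, which is exponentially small. We will extract the small factor exactly, and estimate what remains along complex rays that avoid the turning point.

Let
\begin{equation}\label{zeta}
\zeta(u)=\frac{\sqrt g\,u^\kappa}{\kappa}+\int_0^u\left(\sqrt{Q(v)}-\sqrt g\,v^\kappa\right)\frac{dv}v,\qquad \zeta'=\sqrt Q .
\end{equation}
We use Olver's error bound \cite[Ch.~6, Theorem 11.1]{Olver}. Suppose that $Q\ne0$ and that $\pm{\rm Re}\,\zeta$ does not decrease along a path from $u$ to an endpoint. Then (\ref{Radial}) has a solution $Q^{-1/4}e^{\mp\zeta}(1+\varepsilon)$ with
\begin{equation}\label{LG}
|\varepsilon|,\ |Q^{-1/2}\varepsilon'|\le e^{\mathcal V}-1,\qquad
\mathcal V=\int\left|Q^{-1/4}(Q^{-1/4})''-\nu^2Q^{-1/2}\right|\left|\frac{du}u\right| ,
\end{equation}
the integral being taken along that path.

For $|\arg p|\le(\pi-\delta)/\kappa$ we work on the ray $\arg u=-\frac12\arg p$. On it $pu^2>0$ and $|\arg(gu^{2\kappa})|\le\pi-\delta$. It follows that ${\rm Re}\sqrt Q>0$ and $|Q|\ge\sin(\delta/2)\,(|gu^{2\kappa}|+|pu^2|)$. The integrand of $\mathcal V$ is therefore $O(|Q|^{-1/2})$. From now on we normalize
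\begin{equation}\label{fnorm}
f=Q^{-1/4}e^{-\zeta}(1+\varepsilon),\qquad \mathcal V\le C|u|^{-\kappa},
\end{equation}
with endpoint $\infty$. The constant is independent of $p$ and locally uniform in complex $\nu$. This solution is holomorphic in $p$ and $\nu$, and it continues $D_\nu$ and $G$ to $|\arg p|<\pi/\kappa$. We need three facts.

\bigskip\noindent{\it The discontinuity}

Let $f_\pm$, $D_\pm$ and $G_\pm$ denote $f$, $D_\nu$ and $G$ at $p=Ee^{\pm i\pi}$, with $E>0$. There is a real turning point $u_0=(g/E)^{1/(2z-2)}$. The value $S=\zeta(u_0)$ is a Beta integral,
\begin{equation}\label{S}
2S(E)=\frac\sigma a\,g^{a+1/2}E^{-a},\qquad a=\frac{2-z}{2(z-1)},\qquad \sigma=\frac{\sqrt\pi\,\Gamma(1+a)}{\Gamma(\frac12+a)}.
\end{equation}
Using paths parallel to the ray, we see that $\varepsilon\to0$ also for large positive $u$. No zero of $Q$ lies strictly between the ray and the positive axis. Thus for real $u>u_0$,
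\begin{equation}
\sqrt{Q_\pm}=\pm i|Q|^{1/2},\qquad \zeta_\pm=S\pm i\int_{u_0}^u|Q|^{1/2}\frac{dv}{v}.
\end{equation}
Evaluating the Wronskian at $u\to\infty$ gives $W[f_+,f_-]=2ie^{-2S}$ exactly. It also equals $2\nu(A_+B_--B_+A_-)$, so
\begin{equation}\label{rho}
\rho(E)\equiv\frac{G_--G_+}{4\pi i\nu}=\frac{e^{-2S(E)}}{\pi D_+D_-}.
\end{equation}
For real $\nu$ we have $D_-=\overline{D_+}$. They cannot vanish, because $W[f_+,f_-]\ne0$.

\bigskip\noindent{\it The threshold}

Let $p\to0$ in the sector. By (\ref{fnorm}), $f$ and $f'$ stay bounded on compact parts of the ray. Every subsequential limit solves the $p=0$ equation and obeys (\ref{fnorm}) with $p=0$, which identifies it uniquely. With $\mu=\nu/\kappa$ and $\zeta_0=\sqrt g\,u^\kappa/\kappa$, we get
\begin{equation}
f\to\sqrt{\frac2{\pi\kappa}}\,K_\mu(\zeta_0),\qquad
\chi_\nu\to\Gamma(1+\mu)\left(\frac{\sqrt g}{2\kappa}\right)^{-\mu}I_\mu(\zeta_0).
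\end{equation}
Since $W[K_\mu(\zeta_0),I_\mu(\zeta_0)]=\kappa$,
\begin{equation}\label{D0}
D_\nu\to\sqrt{\frac{2\kappa}\pi}\,\Gamma(1+\mu)\left(\frac{\sqrt g}{2\kappa}\right)^{-\mu}.
\end{equation}
The limit is uniform in the sector and locally uniform in $\nu$, wherever $\chi_\nu$ is defined. Therefore
\begin{equation}\label{rho0}
\rho(E)\simeq\rho_0\,e^{-2S(E)},\qquad
\rho_0=\frac{1}{2\kappa\,\Gamma(1+\nu/\kappa)^2}\left(\frac g{4\kappa^2}\right)^{\nu/\kappa},
\end{equation}
as $E\to0$ in closed subsectors of $|\arg E|<\pi(z-1)/\kappa$. Applying (\ref{D0}) to $\pm\nu$ also shows that $G$ is bounded near $p=0$ for nonresonant $\nu$.

\bigskip\noindent{\it Absence of poles}

Suppose that ${\rm Re}\,\nu>0$ and $D_\nu=0$. We rescale the ray to the positive axis and put $\lambda=gp^{-\kappa}$. The solution decays at both ends, so
\begin{equation}
\int_0^\infty\left[|\chi'|^2+(\nu^2+\lambda u^{2\kappa}+u^2)|\chi|^2\right]\frac{du}u=0.
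\end{equation}
This is impossible if $1$, $\nu^2$ and $\lambda$ lie in an open half plane bounded by a line through the origin. Hence $D_\nu\ne0$ for $|\arg p|\le(\pi-\delta)/\kappa$ and $|\arg\nu^2|<\delta$.

\subsection{Late time behavior}\label{sec:Late}

In cases A and B we fix a positive value of $\nu$ and first work on a small complex circle around it, which contains no resonant point. The estimates are uniform on the circle, and the quantities compared in (\ref{Late}) and (\ref{Growth}) are holomorphic in the disc. By the maximum principle the results hold uniformly in the disc. This covers resonant $\nu$, and it will allow us to differentiate in $\nu$.

\begin{itemize}
\item[A.] $g>0$ : By \S\ref{sec:Spec} we can collapse $\mathcal C$ onto the cut,
\begin{equation}\label{Cut}
\K(\tau)=\int_0^\infty dE\,\rho(E)\,e^{-E\tau}.
\end{equation}
At large $|E|$ the density is polynomially bounded, since $G=O(|p^\nu|)$. Define
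\begin{equation}\label{Y}
Y=\sigma^{2-2/z}\left(g\,\tau^{2-z}\right)^{1/z},
\end{equation}
and substitute $E=Yv/\tau$ with $v>0$. For $|\arg\tau|\le\pi/2$ this rotates the contour by at most $\pi(z-1)/z$, which stays inside the sector of (\ref{rho0}). We obtain
\begin{equation}
\K=\frac Y\tau\int_0^\infty dv\;e^{-Y(v+v^{-a}/a)}\,\left(\rho\,e^{2S}\right)\!\big|_{E=Yv/\tau}.
\end{equation}
As $|\tau|\to\infty$, we have $|Y|\to\infty$ with $|\arg Y|\le\pi\kappa/2z<\pi/2$, and $Y/\tau\to0$. The last factor tends to $\rho_0$ and is polynomially bounded in $v$. The function $v+v^{-a}/a$ has its unique minimum $z/\kappa$ at $v=1$, with second derivative $1+a$. Laplace's method gives
\begin{equation}\label{Late}
\boxed{\;\K(\tau)\simeq\frac{\rho_0}\tau\sqrt{\frac{4\pi(z-1)}z\,Y}\;\exp\left(-\frac{z}{2-z}\,Y\right).\;}
\end{equation}
This holds for $|\arg\tau|\le\pi/2$, so it includes unitary evolution. Note that $\nu$ enters only through the constant $\rho_0$.

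\item[B.] $g<0$ : A trial function spread over $[\ell,2\ell]$ has negative energy for all large $\ell$. Thus $H$ has infinitely many negative eigenvalues $-\epsilon_0<-\epsilon_1<\cdots$, all simple. By (\ref{Res}), the poles of $G/2\nu$ in $|\arg p|<\pi$ are the points $p=\epsilon_j$, with residues
\begin{equation}
N_j=\left(\int_0^\infty du\,u\,\chi_\nu^2\big|_{p=\epsilon_j}\right)^{-1}>0.
\end{equation}
The zero $\epsilon_0$ of $D_\nu$ is simple, so $\epsilon_0$ and $N_0$ are holomorphic in $\nu$. We lower $p_0$ to a value $c$ between $\epsilon_1$ and $\epsilon_0$. By Rouch\'e's theorem exactly one pole is crossed for all nearby $\nu$, and
\begin{equation}\label{Growth}
\K(\tau)=N_0\,e^{\epsilon_0\tau}+O(e^{c\tau}),\qquad \tau\to+\infty .
\end{equation}
By scaling, $\epsilon_0\propto|g|^{1/\kappa}$.

\item[C.] Nonresonant $\nu<0$ : We show that $\K$ is not asymptotic to a power of $\tau$ in this case either.

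For $g<0$, the function $G$ at $|\nu|$ has residues of the same sign at $\epsilon_1$ and $\epsilon_0$, so it vanishes between them. Hence $G$ at $\nu$ has a pole at some $p>\epsilon_1$. Integrating (\ref{Scaling}) term by term shows that $G/2\nu$ is the ordinary Laplace transform of $\K$ at large $p$. So $\K$ is not even $O(e^{\epsilon_1\tau})$.

For $g>0$, $D_\nu$ has no zeros near $p=0$, near $p=\infty$ or on the cut. Thus $\K$ is the integral (\ref{Cut}), which decays faster than any power, plus the residues of finitely many poles at $p\ne0$. The Laplace transform of the residue terms is a rational function regular at $p=0$. If they were asymptotic to a power of $\tau$, some derivative of that function would diverge as $p\to0^+$, a contradiction.
\end{itemize}

\subsection{Closed form for $z=3/2$}\label{sec:32}

Here the decaying solution is a Whittaker function. With $q=\sqrt p$, one has \cite{Kim,KKL}
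\begin{equation}\label{G32}
G=(2q)^{2\nu}\,\frac{\Gamma(-2\nu)}{\Gamma(2\nu)}\,\frac{\Gamma(\frac12+\nu+\frac g{2q})}{\Gamma(\frac12-\nu+\frac g{2q})}.
\end{equation}
The poles on the physical sheet are those of the points $q_j=-g/(2j+1+2\nu)$, $j=0,1,\dots$, that are positive. For $g<0$ they accumulate at the origin. In that case we shrink $\mathcal C$ through the circles $|g|/2|q|=j+1+\nu$, on which the reflection and Stirling formulas show that $G$ stays bounded. Collecting the residues, and computing the discontinuity with the reflection formula, we get
\begin{align}\label{K32}
\K(\tau)=\frac1{\Gamma(1+2\nu)^2}\Bigg[&\sum_{j:\,q_j>0}\frac{\Gamma(j+1+2\nu)}{j!}\,\frac{(2q_j)^{2+2\nu}}{2j+1+2\nu}\,e^{q_j^2\tau}\nonumber\\
&+\int_0^\infty\frac{dE}{2\pi}\,(4E)^\nu\,e^{-\frac{\pi g}{2\sqrt E}}\left|\Gamma\!\left(\frac12+\nu+\frac{ig}{2\sqrt E}\right)\right|^2e^{-E\tau}\Bigg].
\end{align}
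This is valid for every real $g$, and for $\nu>0$ or $2\nu\notin\mathbb Z$. For $\nu>0$ the weights are the usual Coulomb ones.

Equation (\ref{K32}) gives two independent checks. For $\nu>0$, its first order in $g$ is $c_1=\pi\Gamma(\nu+\frac12)/2\Gamma(1+\nu)$, in agreement with (\ref{Bound}). For $g>0$ and $E\to0$, its density becomes $g^{2\nu}e^{-\pi g/\sqrt E}/\Gamma(1+2\nu)^2$, in agreement with (\ref{rho0}).

\subsection{Schr\"odinger backgrounds with $z>2$}\label{sec:Large}

Now $\kappa<0$, and the $g$ term dominates at the boundary. If $g<0$, trial functions on $[\ell,2\ell]$ with $\ell\to0$ show that $H$ is unbounded below. No self-adjoint boundary condition then gives a bounded diffusive evolution. We therefore take $g>0$, with $\nu>0$ and $\tau>0$.

The normalizable solution at $p=0$, scaled to behave as $u^\nu$ at large $u$, is
\begin{equation}
\chi^{(0)}=\frac2{\Gamma(-\mu)}\left(\frac{\sqrt g}{2|\kappa|}\right)^{-\mu}K_\mu\!\left(\frac{\sqrt g\,u^\kappa}{|\kappa|}\right),\qquad\mu=\frac\nu\kappa<0.
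\end{equation}
There are no power law modes at the boundary. We define $\K$ by (\ref{Extrap}), with $u^\nu$ replaced by $\chi^{(0)}(u)$. A different normalization of $\chi^{(0)}$ would change $\K$ only by a constant.

At general $p$ the normalizable solution is $\chi_\nu=\chi^{(0)}h$, where
\begin{equation}\label{Volterra}
h(u)=1+p\int_0^udv\,v\,h(v)\int_v^u\frac{dw}w\left(\frac{\chi^{(0)}(v)}{\chi^{(0)}(w)}\right)^2 .
\end{equation}
Since $x^{|\mu|}K_\mu(x)$ decreases, $u^{-\nu}\chi^{(0)}$ increases, and the inner integral is at most $1/2\nu$. The iteration therefore converges, with $|h-1|\le e^{|p|u^2/4\nu}-1$.

We keep the definition (\ref{zeta}) of $\zeta$, and use the ray $\arg u=-\arg p/(2z-2)$ for $|\arg p|\le\pi$. On it both terms of $Q$ have the same phase, of modulus less than $\pi$. Hence ${\rm Re}\,\zeta$ increases along the whole ray, and the integrand of $\mathcal V$ is again $O(|Q|^{-1/2})$. We normalize $f\simeq Q^{-1/4}e^{-\zeta}$ at infinity as before. The computation of $W[f_+,f_-]$ and of $S$ is unchanged, now with $-\frac12<a<0$. The linear relation among $f_+$, $f_-$ and $\chi_\nu$ reads
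\begin{equation}
\frac{f_-}{D_-}-\frac{f_+}{D_+}=2\pi i\,\rho\,\chi_\nu,\qquad \rho=\frac{e^{-2S}}{\pi|D_+|^2}.
\end{equation}
As $H>0$, Stone's formula and the first form of (\ref{Res}) give
\begin{equation}\label{Stone}
e^{-\tau H}(u,\tilde u)=\sqrt{u\tilde u}\int_0^\infty dE\,\rho(E)\,e^{-E\tau}\chi_\nu(u)\chi_\nu(\tilde u)\big|_{p=-E}.
\end{equation}

For $E\to\infty$, the integral $\mathcal V$ over the whole ray is $O(E^a)$ and tends to zero. Thus $f\simeq Q^{-1/4}e^{-\zeta}$ and $\chi_\nu\simeq\mathcal N Q^{-1/4}e^{\zeta}$ everywhere on the ray. The small $u$ form of $\chi^{(0)}$ fixes $\mathcal N=\sqrt{2\pi|\kappa|}\,(\sqrt g/2|\kappa|)^{-\mu}/\Gamma(-\mu)$. So $D_\pm\to2\mathcal N$, and
\begin{equation}\label{rhoInf}
\rho\,e^{2S}\to\rho_\infty=\frac{\Gamma(-\nu/\kappa)^2}{8\pi^2|\kappa|}\left(\frac g{4\kappa^2}\right)^{\nu/\kappa}.
\end{equation}

By scaling, $E\to0$ is equivalent to $g\to0$ at fixed $E$. Then $u_0\to0$, $S\to0$ and $\zeta\to\sqrt p\,u$. The bound $\mathcal V\le C/|\sqrt p\,u|$ is uniform in $g$, so $f\to\sqrt{2/\pi}\,K_\nu(\sqrt p\,u)$ by the argument of \S\ref{sec:Spec}. Dominated convergence in (\ref{Volterra}) gives $\chi_\nu\to\Gamma(1+\nu)(2/\sqrt p)^\nu I_\nu(\sqrt p\,u)$. Therefore $\rho\simeq E^\nu/(2^{1+2\nu}\Gamma(1+\nu)^2)$ at small $E$.

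These estimates and the bound on $h$ let us take the boundary limit in (\ref{Stone}), which yields (\ref{Cut}). At late time the small $E$ region dominates. At early time $Y\to\infty$ and $Y/\tau\to\infty$, and the Laplace estimate of \S\ref{sec:Late} applies with (\ref{rhoInf}). We arrive at
\begin{equation}\label{LargeZ}
\K(\tau)\simeq
\begin{cases}
\dfrac{\rho_\infty}\tau\sqrt{\dfrac{4\pi(z-1)}z\,Y}\;\exp\left(+\dfrac z{z-2}\,Y\right), & \tau\to0,\\[5mm]
\dfrac{\tau^{-1-\nu}}{2^{1+2\nu}\Gamma(1+\nu)}, & \tau\to\infty,
\end{cases}
\end{equation}
with $Y$ given by (\ref{Y}).

\section{Aging and logarithmic extensions}\label{sec:Aging}

\subsection{Aging backgrounds}

The aging geometry \cite{Aging,HJK} is (\ref{Metric}) on $t>0$, with $\xi$ replaced by $\hat\xi=\xi-\frac\alpha2\ln(u^{-z}t)$. Since
\begin{equation}
e^{\M\hat\xi}=e^{\M\xi}\,(u^{-z}t)^{-\alpha\M/2},
\end{equation}
the retarded solutions are those of \S\ref{sec:Gal} multiplied by $(u^{-z}t)^{-\alpha\M/2}$. The surface $u=u_B$ and its normal derivative are unaffected by the change of coordinates. The source and the response each acquire this factor, evaluated at their own times. Thus $R$ is multiplied by $(t_2/t_1)^{-\alpha\M/2}$, as found in \cite{HJK}. The factor does not depend on $\nu$.

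\subsection{Response functions with log$^k$ extensions}

We return to $1<z<2$ and $\nu>0$. A Jordan cell of rank $r$ is described by $r$ scalars with the Lagrangian \cite{Log}
\begin{equation}
\sum_{i+j=r+1}\left(\partial\bar\phi_i\cdot\partial\phi_j+m^2\bar\phi_i\phi_j\right)+\frac1{L^2}\sum_{i+j=r+2}\bar\phi_i\phi_j ,
\end{equation}
where $\bar\phi_i$ carries the opposite eigenvalue of $\partial_\xi$. The field equations are $L^2(\Box-m^2)\phi_j=\phi_{j+1}$, with $\phi_{r+1}=0$. This is the scalar equation with $\nu^2$ replaced by $\nu^2+\mathsf N$, where $(\mathsf N\phi)_j=\phi_{j+1}$. As $\mathsf N^r=0$, the bulk to boundary propagator is a finite Taylor series in $\mathsf N$. The boundary term of the action pairs $\bar\phi_i$ with $\phi_{r+1-i}$. The $(i,j)$ response function therefore vanishes for $i+j\le r$, and otherwise equals
\begin{equation}
R^{(k)}=\left(\frac{t_2}{t_1}\right)^{-\frac{\alpha\M}2}\frac1{k!}\left(\frac1{2\nu}\frac\partial{\partial\nu}\right)^kR,\qquad k=i+j-r-1.
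\end{equation}

This derivative rule is standard \cite{Log}. It can be evaluated explicitly here because $\nu$ appears in (\ref{cn}) only as an exponent. Define the polynomials of degree $k$
\begin{equation}
P_k(\ell)=\frac{e^{-\nu\ell}}{k!}\left(\frac1{2\nu}\frac\partial{\partial\nu}\right)^k\left[\frac{2\nu}{\Gamma(\nu)}\,e^{\nu\ell}\right].
\end{equation}
The bound (\ref{Bound}) is locally uniform in complex $\nu$, so we may differentiate under the sum and the integrals. We obtain
\begin{equation}\label{Main}
\boxed{\begin{aligned}
R^{(k)}={}&\left(\frac{t_2}{t_1}\right)^{-\frac{\alpha\M}2}\frac{e^{-\vec x^2/4\tau}}{(4\pi\tau)^{d/2}\,\tau}\left(\frac{u_B^2}{4\tau}\right)^\nu\\
&\times\sum_{n=0}^\infty\left(\gamma\M^2\tau^{2-z}\right)^n\int\frac{d\Omega_n}{\U_n^{\,1+\nu}}\;P_k\!\left(\ln\frac{u_B^2}{4\tau\,\U_n}\right).
\end{aligned}}
\end{equation}
This is our main result. The series converges absolutely at all times $t_2>t_1>0$, for all $d$, $\M$, $\gamma$, $k$ and $1<z<2$. The $n=0$ term has $\U_0=1$ and no integral. For $k=0,1,2$ it reproduces the three ALCF response functions of \cite{HJK}, up to overall constants.

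\subsection{Logarithms at late time}

The estimates of \S\ref{sec:Late} are uniform in a complex neighborhood of $\nu$. By Cauchy's formula they may be differentiated any number of times.

\begin{itemize}
\item[A.] $g>0$ : The time dependence in (\ref{Late}) does not involve $\nu$. Hence
\begin{equation}\label{Sat}
\lim_{\tau\to\infty}\frac{R^{(k)}}{R^{(0)}}=\frac1{k!\,Z}\left(\frac1{2\nu}\frac\partial{\partial\nu}\right)^kZ,\qquad
Z=\frac1{\Gamma(\nu/\kappa)^2}\left(\frac{g\,u_B^{2\kappa}}{4\kappa^2}\right)^{\nu/\kappa}.
\end{equation}
The logarithms of time saturate, at every rank.

\item[B.] $g<0$ : The leading term arises when all derivatives act on the exponent in (\ref{Growth}). First order perturbation theory gives $\partial\epsilon_0/\partial\nu^2=-\langle u^{-2}\rangle_0$, where the average is taken in the ground state of $H$. Hence
\begin{equation}\label{Pow}
\frac{R^{(k)}}{R^{(0)}}\simeq\frac{\left(-\langle u^{-2}\rangle_0\,\tau\right)^k}{k!}.
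\end{equation}
Each logarithm is replaced by a power of time. For $z=3/2$ we have $\epsilon_0=g^2/(1+2\nu)^2$ and $\langle u^{-2}\rangle_0=2g^2/[\nu(1+2\nu)^3]$.
\end{itemize}

\section{Consequences for the KPZ connection}\label{sec:KPZ}

Let $s=t_1$ and $y=t_2/t_1$. For $1<z<2$, $\M>0$ and $\gamma\neq0$, the autoresponse is proportional to
\begin{equation}\label{Auto}
C(s,y)=y^{-\frac{\alpha\M}2}\,\big[s(y-1)\big]^{-\frac{d+2}2-\nu}\;
\Phi\!\left({\rm sgn}(g)\left[\frac{s(y-1)}{t_*}\right]^{2-z}\right),\qquad t_*=\frac{2\M}{|g|^{1/(2-z)}}.
\end{equation}
The form used in \cite{HJK} for $\M\to0$ is $\Phi=1$. It describes the window $t_2-t_1\ll t_*$. By \S\ref{sec:Late}, $C(s,y)$ is never asymptotic to a power of $y$ at fixed $s$. This holds for both signs of $\gamma$, every $\alpha$, and every positive or nonresonant negative $\nu$. These backgrounds therefore have no late time growth exponent in the sense of \cite{HJK}. For $\nu>0$, (\ref{Sat}) and (\ref{Pow}) show that logarithmic partners do not restore one.

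For $z=3/2$ and $\gamma=1$ we have $t_*=2/\M^3$, so large $\M$ is the same limit as late time. In \cite{HJK} the power $(t_2-t_1)^{-\frac{d+2}2-2\nu}$ was proposed in this limit, on the basis of a Stirling expansion of (\ref{G32}). That expansion contains only nonnegative integer powers of $p$, which are contact terms. Moreover $g=-\M^2$ is negative, so for real $q$ the arguments of the Gamma functions run along their poles, where the expansion fails. These poles dominate the exact answer (\ref{K32}).

The KPZ value $1/3$ of the growth exponent was matched in \cite{HJK} at $d=1$ and $\alpha=0$, with $\nu=-13/6$ for small $\M$ and $\nu=-13/12$ for large $\M$. The leading poles in (\ref{K32}) are then $q_2=\frac32\M^2$ and $q_1=\frac65\M^2$, respectively, and both have nonzero residues. At late time we find
\begin{equation}
C\propto\frac{1}{\sqrt{t_2-t_1}}\times
\begin{cases}
\exp\left[\frac98\M^3(t_2-t_1)\right], & \nu=-\frac{13}6,\\[2mm]
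\exp\left[\frac{18}{25}\M^3(t_2-t_1)\right], & \nu=-\frac{13}{12}.
\end{cases}
\end{equation}
The first match survives as a transient for $t_2-t_1\ll t_*$. The second does not hold. The ALCF results of \cite{HJK} have $g=0$ and are not affected.

\section{Conclusion}\label{sec:Concl}

We have computed the scalar response functions of the Schr\"odinger and aging backgrounds for all $1<z<2$, at arbitrary $\M$ and $d$, and with logarithms of any order. They are given by the convergent series (\ref{Main}). For $z=3/2$ the radial kernel has the closed form (\ref{K32}). For $z>2$ we have a spectral representation and its two limits (\ref{LargeZ}), though no analogue of the series. The behavior of $\K(\tau)$ for $\nu>0$ is summarized below, with prefactors omitted.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
 & early time & late time\\ \hline
$1<z<2$, $g>0$ & $\tau^{-1-\nu}$ & $\exp[-zY/(2-z)]$\\
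$1<z<2$, $g<0$ & $\tau^{-1-\nu}$ & $\exp(\epsilon_0\tau)$\\
$z>2$, $g>0$ & $\exp[+zY/(z-2)]$ & $\tau^{-1-\nu}$\\
$z>2$, $g<0$ & \multicolumn{2}{c}{no bounded diffusive evolution}
\end{tabular}
\end{center}

Our analysis concerns a probe field at fixed $\M$. For $z\ne2$ the parameter $\M$ has a scaling dimension, and fixing it introduces the time $t_*$ that ends the power law. One way to recover scaling at all times would be to superpose different values of $\M$ with a scale invariant weight. This requires the full $\M$ dependence, which (\ref{Main}) supplies. Whether such a superposition, or an interacting bulk theory, can describe the KPZ class remains open.

\end{document}
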